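\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\nr}{\mathrm{nr}}

\begin{document}

\title{Vector bundles on contractible affine fourfolds with symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized Serre question asks whether all algebraic vector bundles on a
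topologically contractible smooth affine complex variety are trivial. We answer
it affirmatively for fourfolds which contain an open set $S\times\A^2$, and for
rationally connected fourfolds with a nontrivial $\Gm$-action. As a corollary,
the answer is affirmative for every fourfold on which a connected linear
algebraic group acts with an orbit of dimension at least two.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth affine complex variety which is acyclic, that is, has the
integral homology of a point. The generalized Serre question
\cite[Question 6]{AO} asks, for contractible $X$, whether every algebraic vector
bundle on $X$ is trivial. We prove this in dimension four when $X$ contains a
cylinder with fibre $\A^2$, and when $X$ is rationally connected and has a
nontrivial $\Gm$-action. This is a partial answer. We do not settle the question
for arbitrary fourfolds, nor for those on which only a $\Ga$-action is given.

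For surfaces, the answer follows from the rationality theorem of Gurjar and
Shastri \cite{GS}. Various Koras--Russell threefolds were treated in
\cite{Murthy,HKO,Syed2}. The closest earlier result is that of Liu and Roy
\cite{LR}, who answer the question for all rational threefolds by proving that
their Chow groups vanish. We follow the same general plan, but dimension four
brings three further difficulties. The group $\CH^3(X)$ is not controlled by the
zero-cycles on a compactification. Its torsion is governed by unramified
cohomology of degree four, which is not a subquotient of singular cohomology.
Finally, vanishing of the Chow groups does not by itself handle bundles of rank
two. Our proof uses Bloch's conjecture for surfaces with $p_g=0$, proved in the
recent preprint \cite{OAI}.

Section \ref{s:acyclic} collects what we need on motives, unramified cohomology
and stably free modules. In section \ref{s:result} we state the main theorem and
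apply it to group actions and to hypersurfaces of the form $f+zg=0$. Section
\ref{s:proof} contains the proof.

\section{Acyclic varieties} \label{s:acyclic}

\subsection{General results} \label{ss:general}

All varieties are defined over $\C$. Let $X$ be smooth, affine and acyclic of
dimension $n$, and let $\bar X$ be a smooth projective compactification.
Holomorphic forms on $\bar X$ inject into the cohomology of $X$, so
$h^{p,0}(\bar X)=0$ for $p>0$. In particular, $\mathrm{Pic}(X)$ is finitely
generated. Since $\mathrm{Pic}(X)/m$ embeds in $H^2(X,\Z/m)=0$ for all $m$, we
have $\mathrm{Pic}(X)=0$.

For a mixed Hodge structure $H$, put
$H^{p,q}=\mathrm{gr}_F^p\,\mathrm{gr}^W_{p+q}H_\C$. This is an exact functor of
$H$. The Hodge--Deligne polynomial
\[
  E(Y)=\sum_{k,p,q}(-1)^k\dim H^k_c(Y)^{p,q}\,u^pv^q
\]
is additive on stratifications and multiplicative on products, and
$E(X)=(uv)^n$. If $\dim C\le2$, we denote by $p_g(C)$ the sum of the geometric
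genera of smooth projective models of the two dimensional components of $C$.
This nonnegative number is the coefficient of $u^2v^0$ in $E(C)$, because curves
and points do not contribute to that coefficient.

\subsection{Motives of abelian type} \label{ss:motives}

We use Voevodsky's category of geometric motives over $\C$ with rational
coefficients \cite{Voe}. A variety $Y$ has a motive with compact support
$M^c(Y)$, which is covariant for proper maps. A closed subset $Z\subset Y$ gives
a triangle
\[
  M^c(Z)\to M^c(Y)\to M^c(Y\setminus Z)\to M^c(Z)[1].
\]
Let $\cA$ be the thick subcategory generated by the Tate twists of motives of
abelian varieties. It is closed under tensor products and duals.

\begin{definition}
A variety $Y$ is \emph{of abelian type} if $M^c(Y)\in\cA$.
\end{definition}

If two of $Y$, $Z$ and $Y\setminus Z$ are of abelian type, then so is the third.
Curves are of abelian type. So are vector bundles and $\Gm$-torsors over a
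variety of abelian type. We will use three known results.

\begin{thm} \label{th:known}
\begin{enumerate}[(i)]
\item
{\rm\cite{OAI}} Let $S$ be a smooth projective surface with $p_g(S)=0$. Then the
Albanese map on zero-cycles of degree zero is an isomorphism, and the
transcendental motive $t_2(S)$ vanishes. In particular, $S$ is of abelian type.
\item
{\rm\cite{GG}} A smooth projective threefold $V$ with $\CH_0(V)_\Q=\Q$ is of
abelian type.
\item
{\rm\cite{Wil}} An object of $\cA$ with zero Betti realization is zero.
\end{enumerate}
\end{thm}

By (i), every variety $C$ with $\dim C\le2$ and $p_g(C)=0$ is of abelian type.

\begin{prop} \label{prop:rational}
If $X$ is smooth, acyclic and of abelian type, then $\CH^i(X)$ is a torsion group
for all $i>0$.
\end{prop}
\begin{proof}
The motive $M(X)$ is dual to $M^c(X)$ up to a twist and a shift, so it lies in
$\cA$. The cone of $M(X)\to\Q$ has zero Betti realization, and so vanishes by
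\ref{th:known}(iii). Hence $\CH^i(X)_\Q=\mathrm{Hom}(M(X),\Q(i)[2i])=0$ for
$i>0$.
\end{proof}

\subsection{Unramified cohomology}

Fix $m\ge2$, identify $\mu_m$ with $\Z/m$, and let $\cH^q$ be the Zariski sheaf
associated with $U\mapsto H^q(U,\Z/m)$. For smooth $X$, this sheaf has a Gersten
resolution, and there is a spectral sequence
\[
  E_2^{p,q}=H^p(X,\cH^q)\Longrightarrow H^{p+q}(X,\Z/m),
\]
whose terms vanish unless $0\le p\le q\le\dim X$ \cite{BO}. We have
$E_2^{p,p}=\CH^p(X)/m$. The group $E_2^{0,q}=H^q_\nr(X,\Z/m)$ consists of the
classes in $H^q(\C(X),\Z/m)$ with zero residue along every prime divisor of $X$.
No condition is imposed at infinity. By the work of Bloch and Merkurjev--Suslin
there is a surjection
\begin{equation} \label{eq:torsion}
  E_2^{i-1,i}\longrightarrow\CH^i(X)[m]
\end{equation}
onto the $m$-torsion of the Chow group, see \cite[\S3]{CT}. For similar uses of
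this spectral sequence in lower dimensions, see \cite{AO}.

\begin{prop} \label{prop:BO}
Let $X$ be a smooth acyclic fourfold. Then $d_2$ gives isomorphisms
\[
  H^3_\nr(X,\Z/m)\cong\CH^2(X)/m,\qquad
  H^4_\nr(X,\Z/m)\cong E_2^{2,3},\qquad
  E_2^{1,4}\cong\CH^3(X)/m.
\]
Apart from these six terms and $E_2^{0,0}$, all terms $E_2^{p,q}$ vanish. The
groups $\CH^2(X)$ and $\CH^4(X)$ are torsion free, and $\CH^3(X)[m]$ is a
quotient of $H^4_\nr(X,\Z/m)$.
\end{prop}
\begin{proof}
A differential $E_r^{p,q}\to E_r^{p+r,q-r+1}$ with $r\ge2$ can be nonzero only if
$q-p\ge2r-1$. This leaves the three displayed maps. The abutment vanishes in
positive degrees, which gives the first two statements. The last one follows from
\eqref{eq:torsion}.
\end{proof}

\subsection{Stably free modules}

Let $R$ be the coordinate ring of a smooth affine complex fourfold. Stably free
$R$-modules of rank at least $4$ are free by theorems of Bass and Suslin
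\cite{Suslin}, and those of rank $3$ are free by Fasel, Rao and Swan \cite{FRS}.
Syed \cite{Syed1} proves that all stably free $R$-modules of rank $2$ are free if
and only if the group $\tilde V_{SL}(R)$ vanishes. This group is the cokernel of
the hyperbolic map from $SK_1(R)$ to the elementary symplectic Witt group
$W_E(R)$. By Karoubi's exact sequence, it is isomorphic to the kernel of the
forgetful map $K_0Sp(R)\to K_0(R)$.

\begin{prop} \label{prop:free}
Let $X$ be a smooth affine acyclic fourfold. Assume that $\CH^i(X)=0$ for $i>0$
and that $H^4_\nr(X,\Z/2)=0$. Then every vector bundle on $X$ is trivial.
\end{prop}
\begin{proof}
The Chow groups surject onto the graded pieces of the filtration of $K_0(X)$ by
codimension of support. Hence $K_0(X)=\Z$, and every bundle is stably free. Line
bundles are trivial, so by the results just quoted it suffices to show that
$K_0Sp(X)\to K_0(X)$ is injective.

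Take $m=2$. By \ref{prop:BO} and the assumptions, $H^2(X,\cH^q)=0$ for all $q$.
The powers of the fundamental ideal give a finite filtration of the Witt sheaf
$\mathbf W$, whose quotients are the sheaves $\cH^q$ \cite{OVV}. Therefore
$H^2(X,\mathbf W)=0$. In dimension four, the Gersten--Witt spectral sequence
\cite{BW} identifies this group with the Witt group $W^2(X)$ of symplectic
bundles. Thus the hyperbolic map $\Z=K_0(X)\to K_0Sp(X)$ is surjective. Its
composite with the forgetful map is multiplication by $2$, so the forgetful map
is injective.
\end{proof}

\section{Triviality of vector bundles} \label{s:result}

In this section and the next, $X$ is a smooth affine acyclic fourfold and
$\bar X$ is a smooth projective compactification.

\begin{thm} \label{th:main}
Assume that one of the following holds.
\begin{enumerate}[(a)]
\item
Some nonempty open subset of $X$ is isomorphic to $S\times\A^2$ for a surface
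$S$.
\item
The group $\Gm$ acts nontrivially on $X$, and $\CH_0(\bar X)_\Q=\Q$.
\end{enumerate}
Then $\CH^i(X)=0$ for all $i>0$, and every algebraic vector bundle on $X$ is
trivial.
\end{thm}

The condition on zero-cycles in (b) holds when $\bar X$ is rationally connected.
It can be dropped when the orbits are larger.

\begin{cor}
If a connected linear algebraic group $G$ acts on $X$ with an orbit of dimension
at least two, then every vector bundle on $X$ is trivial.
\end{cor}
\begin{proof}
We may assume that the action is faithful. Let $r\ge2$ be the dimension of a
general orbit. If $G$ is unipotent, then $X$ has an open subset of the form
$Y\times\A^r$ \cite{Popov}, and (a) holds. Otherwise $G$ contains a copy of
$\Gm$. The orbits of $G$ are unirational, so the base $B$ of the maximal
rationally connected fibration of $\bar X$ has dimension at most two. A smooth
projective model of $B$ has no holomorphic forms of positive degree, by
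\ref{ss:general}. By \ref{th:known}(i) we get
$\CH_0(\bar X)_\Q\cong\CH_0(B)_\Q=\Q$, and (b) holds.
\end{proof}

\begin{cor} \label{cor:hyper}
Let $f,g\in\C[x_1,\dots,x_4]$ with $g\ne0$, and assume that the hypersurface
$X=\{f+zg=0\}\subset\A^5$ is smooth and acyclic. Every vector bundle on $X$ is
trivial in each of the following cases.
\begin{enumerate}[(i)]
\item
The polynomial $g$ depends on at most two of the variables.
\item
The polynomial $f+zg$ is weighted homogeneous for integral weights of arbitrary
signs, and some $x_i$ has nonzero weight.
\end{enumerate}
\end{cor}
\begin{proof}
Forgetting $z$ identifies $X\cap\{g\ne0\}$ with an open subset of $\A^4$. In case
(i) this subset has the form $S\times\A^2$. In case (ii), it shows that $X$ is
rational and that the weights define a nontrivial $\Gm$-action on $X$.
\end{proof}

\begin{example}
Let $p\in\C[x_2,x_3,x_4]$ be a reduced equation of a smooth acyclic surface
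$\Sigma$, and let $X=\{x_1^dz=p+x_1h\}$, where $d\ge1$ and
$h\in\C[x_1,\dots,x_4]$ is arbitrary. This is an affine modification of $\A^4$ in
the sense of \cite{KZ}. The divisor of $x_1$ is the smooth acyclic variety
$\Sigma\times\A^1$, and its complement is $\Gm\times\A^3$. So $X$ is smooth, and
the Gysin sequence shows that it is acyclic. By \ref{cor:hyper}(i), all vector
bundles on $X$ are trivial.
\end{example}

\section{Proof of theorem \ref{th:main}} \label{s:proof}

We treat the rational Chow groups and the torsion separately. For the former, we
cut $X$ into pieces lying over surfaces, and use acyclicity to control the
geometric genera of these surfaces.

\begin{thm} \label{th:steps}
\begin{enumerate}[(i)]
\item
If (a) holds, then $X$ is of abelian type.
\item
If (b) holds, then $X$ is of abelian type.
\item
If (a) or (b) holds, then $H^4_\nr(X,\Z/m)=0$ for all $m$.
\end{enumerate}
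\end{thm}

This implies \ref{th:main}. Indeed, the groups $\CH^i(X)$ with $i>0$ are torsion
by (i), (ii) and \ref{prop:rational}. They are torsion free by (iii),
\ref{prop:BO} and the vanishing of $\mathrm{Pic}(X)$. So they vanish, and
\ref{prop:free} applies.

\begin{proof}[Proof of (i)]
Shrinking $S$, we may assume that $U=S\times\A^2$ is affine. Then $X\setminus U$
has pure codimension one, so it is the zero set of a function $h\in\cO(X)$. Being
a unit on $U$, the function $h$ lies in $\cO(S)$. Let $t$ be one of the two
coordinates on $\A^2$. For large $N$, the derivation $h^N\partial/\partial t$
preserves $\cO(X)$, and it is locally nilpotent. It defines a $\Ga$-action on $X$
which preserves $U$.

Write this derivation as $a\partial$, where $a$ is the greatest common divisor of
its values in the factorial ring $\cO(X)$. Then $a$ is a unit on $U$, because the
derivation has no zeros there. So $a\in\cO(S)$, and $\partial$ is again locally
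nilpotent. The corresponding $\Ga$-action preserves $U$, and its fixed locus
$\Phi\subset X\setminus U$ has dimension at most two.

An irreducible affine variety with a nontrivial $\Ga$-action has a dense
invariant open subset of the form $C\times\A^1$, obtained from a local slice. We
apply this to the components of $X\setminus U$, and then to the components of
what remains, and so on. This gives a finite decomposition into locally closed
subsets
\[
  X=(S\times\A^2)\ \sqcup\ \bigsqcup_k(C_k\times\A^1)\ \sqcup\ \Phi,
  \qquad\dim C_k\le2.
\]
Therefore
\[
  (uv)^4=(uv)^2E(S)+uv\sum_kE(C_k)+E(\Phi).
\]
The polynomials $E(S)$, $E(C_k)$ and $E(\Phi)$ have degree at most two in each
variable. Comparing the coefficients of $u^4v^2$, $u^3v$ and $u^2$ gives
\[
  p_g(S)=0,\qquad\sum_kp_g(C_k)=0,\qquad p_g(\Phi)=0.
\]
By \ref{ss:motives}, every piece of the decomposition is of abelian type, and
hence so is $X$.
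\end{proof}

For (ii) we need some notation. We may assume that the action of $\Gm$ is
faithful. Then there is a rational function $t$ of weight one which is a quotient
of two homogeneous regular functions. Inverting both, we get an invariant affine
open set
\[
  U=V\times\Gm\subset X,
\]
where $V$ is a smooth affine threefold and $t$ is the coordinate on $\Gm$. Put
$K=\C(V)$. Since $X$ is birational to $V\times\mathbb P^1$, any smooth projective
model $\bar V$ of $K$ satisfies $\CH_0(\bar V)_\Q=\Q$ and $h^{2,0}(\bar V)=0$. By
\ref{th:known}(ii), $\bar V$ is of abelian type.

Let $F_j$ be the irreducible components of $X\setminus U$. They are invariant
divisors, so their valuations $v_j$ satisfy
\begin{equation} \label{eq:monomial}
  v_j\Big(\sum_ia_it^i\Big)=\min_i\big(v_j(a_i)+i\,v_j(t)\big),\qquad a_i\in K.
\end{equation}

\begin{lemma} \label{lem:horizontal}
If some $v_j$ is trivial on $K$, then $X$ is of abelian type.
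\end{lemma}
\begin{proof}
In this case $v_j(t)\ne0$, and after reversing the action we have $v_j(t)>0$. By
\eqref{eq:monomial}, the grading of $\cO(X)$ is nonnegative, and the ideal of
$F_j$ is the sum of the pieces of positive weight. So $Y=F_j$ is both the fixed
locus and the quotient of $X$. It is smooth, and $X$ is a line bundle over it
\cite{KR}. Hence $Y$ is an acyclic threefold with function field $K$. Let
$\bar Y$ be a smooth projective compactification. The coefficient of $u^2$ in
$(uv)^3=E(\bar Y)-E(\bar Y\setminus Y)$ gives
$p_g(\bar Y\setminus Y)=h^{2,0}(\bar Y)=0$. Thus $\bar Y\setminus Y$ and $\bar Y$
are of abelian type, and so are $Y$ and $X$.
\end{proof}

Assume from now on that every $v_j$ is nontrivial on $K$. By \eqref{eq:monomial},
the residue field of $v_j$ is generated over that of $v_j|_K$ by a single
element, which has nonzero weight. So the residue field of $v_j|_K$ is the field
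of invariants of $\C(F_j)$, and has transcendence degree two. Therefore $v_j|_K$
is a multiple of a divisorial valuation.

We remove from $V$ a principal divisor containing those centres of the $v_j|_K$
which lie in $V$. This adds to $X\setminus U$ only components lying over the
removed divisor. So we may assume that no $v_j|_K$ has a centre in $V$. We can
then choose $\bar V\supset V$ with simple normal crossing boundary, such that for
each $j$ there are a boundary component $D(j)$ and an integer $e_j>0$ with
\[
  v_j|_K=e_j\operatorname{ord}_{D(j)}.
\]
Let $\rho:X\dashrightarrow\bar V$ extend the projection $U\to V$. For each
boundary component $D$, choose a dense open subset $D^\circ$ meeting no other
component. If these are small enough, then each $F_j$ has a dense invariant open
subset
\[
  F_j^\circ\cong D(j)^\circ\times\Gm,
\]
meeting no other $F_k$, on which $\rho$ is defined and equal to the first
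projection. The fibres of this projection are orbits.

\begin{lemma} \label{lem:one}
Let $D$ be a boundary component with $p_g(D)>0$. Then there is exactly one index
$j$ with $D(j)=D$.
\end{lemma}
\begin{proof}
Consider the open sets $X'=U\cup\bigcup_jF_j^\circ$ and
$V'=V\cup\bigcup_DD^\circ$. Their complements in $X$ and $\bar V$ have
codimension at least two. Cohomology with supports in such a subset has only
Hodge types $(p,q)$ with $p,q\ge2$. Since $X$ is acyclic and
$h^{3,1}(\bar V)=h^{2,0}(\bar V)=0$, we get
\[
  H^k(X')^{3,1}=0,\qquad H^k(V')^{3,1}=0\qquad\text{for all }k.
\]
The Gysin sequences of $U\subset X'$ and $V\subset V'$ then show that the residue
maps
\begin{align*}
  H^3(V)^{3,1}&\longrightarrow\bigoplus_DH^2(D^\circ)^{2,0}
     =\bigoplus_DH^{2,0}(D),\\
  H^3(U)^{3,1}&\longrightarrow\bigoplus_jH^2(F_j^\circ)^{2,0}
     =\bigoplus_jH^{2,0}(D(j))
\end{align*}
are isomorphisms. We have $H^3(U)=H^3(V)\oplus H^2(V)(-1)$ and
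$H^2(V)^{2,0}=H^{2,0}(\bar V)=0$, so $\rho^*$ identifies the two groups on the
left. The morphism $\rho:X'\to V'$ pulls $D^\circ$ back to
$\sum_{D(j)=D}e_jF_j^\circ$. So the induced isomorphism between the groups on the
right is
\[
  (\omega_D)_D\longmapsto\big(e_j\,\omega_{D(j)}\big)_j.
\]
If $p_g(D)>0$, injectivity shows that $D$ occurs among the $D(j)$, and
surjectivity shows that it occurs at most once.
\end{proof}

\begin{proof}[Proof of (ii)]
By \ref{lem:horizontal} we may assume that we are in the situation just
described. Let $J$ be the set of indices $j$ with $p_g(D(j))>0$, and define open
sets
\[
  V''=V\cup\bigcup_{j\in J}D(j)^\circ,\qquad X''=U\cup\bigcup_{j\in J}F_j^\circ.
\]
By \ref{lem:one}, the $D(j)$ with $j\in J$ are distinct, and they are all the
boundary components with positive geometric genus. Hence
$p_g(\bar V\setminus V'')=0$, and $V''$ is of abelian type.

Let $N$ be a positive common multiple of the $e_j$, and put $n_j=Nv_j(t)/e_j$. If
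$\pi_j$ is a local equation of $D(j)^\circ$, where $j\in J$, then
$t^N\pi_j^{-n_j}$ is a unit along $F_j^\circ$. These functions, together with
$t^N$ over $V$, define a morphism
\[
  \varphi:X''\longrightarrow L
\]
over $V''$, where $L$ is the $\Gm$-torsor with transition functions
$\pi_j^{n_j}$. The fibres of $X''\to V''$ are single orbits, and the functions
above have weight $N$. So the induced morphism $X''/\mu_N\to L$ is bijective and
birational. Since $L$ is smooth, it is an isomorphism by Zariski's main theorem.
In particular, $\varphi$ is finite.

Over $V$, and over each $D(j)^\circ$ with $j\in J$, the map $\varphi$ is
isomorphic to the product of the identity with a nonconstant power map of $\Gm$.
Such a power map induces an automorphism of $M^c(\Gm)$, since the coefficients
are rational. By the localization triangles, $M^c(X'')\to M^c(L)$ is an
isomorphism. Thus $X''$ is of abelian type.

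The complement $X\setminus X''$ is the disjoint union of the sets
$F_j^\circ\cong D(j)^\circ\times\Gm$ with $j\notin J$, which are of abelian type,
and an invariant closed set $Z$ of dimension at most two. Let $\Sigma$ be a two
dimensional component of $Z$. If $\Gm$ acts nontrivially on $\Sigma$, then
$\Sigma$ is ruled. Otherwise $\Sigma$ lies in the fixed locus, which is contained
in $Z$. The fixed locus is smooth, and by the localization theorem in equivariant
cohomology it has the rational cohomology of a point. So it is irreducible and
equal to $\Sigma$. In both cases $p_g(\Sigma)=0$. Therefore $Z$ is of abelian
type, and so is $X$.
\end{proof}

\begin{proof}[Proof of (iii)]
In both cases, $X$ contains an open set $V\times\A^1$ or $V\times\Gm$, where $V$
is a threefold. Let $t$ be the coordinate on the second factor and $K=\C(V)$.
Take $\theta\in H^4_\nr(X,\Z/m)$. As a class over $K(t)$, it is unramified at all
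closed points of $\operatorname{Spec}K[t,t^{-1}]$. By the residue sequence for
the affine line over $K$, we can write
\[
  \theta=\theta_0+(t)\cup\theta_1,\qquad
  \theta_0\in H^4(K,\Z/m),\quad\theta_1\in H^3(K,\Z/m).
\]
The field $K$ has cohomological dimension three, so $\theta_0=0$. In case (a),
the class $\theta$ is also unramified at $t=0$. Then $\theta_1=0$, and we are
done.

Assume that (b) holds. By (ii), \ref{prop:rational} and \ref{prop:BO}, we have
$\CH^2(X)=0$, and therefore $H^3_\nr(X,\Z/m)=0$. Let $\alpha:\Gm\times X\to X$ be
the action, and let $\lambda$ be the coordinate on $\Gm$. The class
\[
  \alpha^*\theta=(\lambda t)\cup\theta_1
\]
is unramified on $\Gm\times X$. On $\A^1\times X$, its only possible residue is
along $\{0\}\times X$, and this residue is the image of $\theta_1$ in
$H^3(\C(X),\Z/m)$. The composite of two consecutive differentials in the Gersten
complex of $\A^1\times X$ is zero, so this image is unramified on $X$. It
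therefore vanishes, and $\theta=(t)\cup\theta_1=0$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AO}
A. Asok and P. A. {\O}stv{\ae}r,
$\mathbb A^1$-homotopy theory and contractible varieties: a survey,
in \emph{Homotopy theory and arithmetic geometry}, Lecture Notes in Math. 2292,
Springer, 2021.

\bibitem{BW}
P. Balmer and C. Walter,
A Gersten--Witt spectral sequence for regular schemes,
\emph{Ann. Sci. \'Ecole Norm. Sup.} 35 (2002).

\bibitem{BO}
S. Bloch and A. Ogus,
Gersten's conjecture and the homology of schemes,
\emph{Ann. Sci. \'Ecole Norm. Sup.} 7 (1974).

\bibitem{CT}
J.-L. Colliot-Th\'el\`ene,
Cycles alg\'ebriques de torsion et $K$-th\'eorie alg\'ebrique,
in \emph{Arithmetic algebraic geometry (Trento, 1991)}, Lecture Notes in Math.
1553, Springer, 1993.

\bibitem{FRS}
J. Fasel, R. A. Rao and R. G. Swan,
On stably free modules over affine algebras,
\emph{Publ. Math. IH\'ES} 116 (2012).

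\bibitem{GG}
S. Gorchinskiy and V. Guletski\u{\i},
Motives and representability of algebraic cycles on threefolds over a field,
\emph{J. Algebraic Geom.} 21 (2012).

\bibitem{GS}
R. V. Gurjar and A. R. Shastri,
On the rationality of complex homology 2-cells, I and II,
\emph{J. Math. Soc. Japan} 41 (1989).

\bibitem{HKO}
M. Hoyois, A. Krishna and P. A. {\O}stv{\ae}r,
$\mathbb A^1$-contractibility of Koras--Russell threefolds,
\emph{Algebr. Geom.} 3 (2016).

\bibitem{KZ}
S. Kaliman and M. Zaidenberg,
Affine modifications and affine hypersurfaces with a very transitive automorphism
group, \emph{Transform. Groups} 4 (1999).

\bibitem{KR}
T. Kambayashi and P. Russell,
On linearizing algebraic torus actions,
\emph{J. Pure Appl. Algebra} 23 (1982).

\bibitem{LR}
H. Liu and B. Roy,
Vector bundles on rational topologically contractible affine threefolds,
arXiv:2607.05444.

\bibitem{Murthy}
M. P. Murthy,
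Cancellation problem for projective modules over certain affine algebras,
in \emph{Algebra, arithmetic and geometry (Mumbai, 2000)}, Tata Inst. Fund. Res.,
2002.

\bibitem{OAI}
OpenAI,
Bloch's conjecture for surfaces with $p_g=0$,
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{OVV}
D. Orlov, A. Vishik and V. Voevodsky,
An exact sequence for $K_*^M/2$ with applications to quadratic forms,
\emph{Ann. of Math.} 165 (2007).

\bibitem{Popov}
V. L. Popov,
Birational splitting and algebraic group actions,
\emph{Eur. J. Math.} 2 (2016).

\bibitem{Suslin}
A. A. Suslin,
A cancellation theorem for projective modules over algebras,
\emph{Dokl. Akad. Nauk SSSR} 236 (1977).

\bibitem{Syed1}
T. Syed,
The cancellation of projective modules of rank 2 with a trivial determinant,
\emph{Algebra Number Theory} 15 (2021).

\bibitem{Syed2}
T. Syed,
Vector bundles over certain Koras--Russell threefolds of the third kind,
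arXiv:2603.10181.

\bibitem{Voe}
V. Voevodsky,
Triangulated categories of motives over a field,
in \emph{Cycles, transfers, and motivic homology theories}, Ann. of Math. Stud.
143, Princeton Univ. Press, 2000.

\bibitem{Wil}
J. Wildeshaus,
Weights and conservativity,
\emph{Algebr. Geom.} 5 (2018).

\end{thebibliography}

\end{document}
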